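\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TWJ}{\mathsf{TWJ}^+}
\newcommand{\Fin}{(\mathcal{P}_{\mathrm{fin}}(\mathbb{N}),\cup,\varnothing)}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}
\newcommand{\f}{\mathtt{f}}
\newcommand{\h}{\mathtt{h}}
\newcommand{\vv}{\mathtt{v}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\s}{\mathtt{s}}

\title{A short proof of undecidability in relevant logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knudstorp has shown that no set of formulas lying between the relevant logic $\TWJ$ and the logic of the frame $\Fin$ is decidable. This covers the semilattice logic $\mathsf{S}$ and the positive fragments of $\mathsf{R}$, $\mathsf{E}$ and $\mathsf{T}$.

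We give a short proof of the full theorem. By working with deterministic tiles, we can read off a tiling, cell by cell, from derivations in the Hilbert system. Routley--Meyer completeness, K\H{o}nig's Lemma and Berger's theorem are not needed. The only result assumed is the unsolvability of the halting problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Urquhart~\cite{Urq84} proved the relevant logics $\mathsf{R}$, $\mathsf{E}$ and $\mathsf{T}$ undecidable by adapting von Neumann's coordinatization theorem. His method did not reach the semilattice logic $\mathsf{S}$ of~\cite{Urq72}, which he later conjectured to be decidable~\cite{Urq16}. Knudstorp refuted the conjecture in~\cite{Knu24}. In~\cite{Knu26} he simplified his argument and extended it to every set of formulas that contains the weak logic $\TWJ$ and is valid in the semilattice of finite subsets of $\N$. Our purpose is to give a simpler proof of this last theorem. (Related arguments treat associative modal logics~\cite{Knu25} and bunched implication logics~\cite{GJKR26}, in languages with a negation.)

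The proof in~\cite{Knu26}, the simplest we know of, looks for a tiling inside a Routley--Meyer countermodel. It builds a staircase of points, choosing the earlier points anew at each extension, and fills in a triangle above it. It then shows that the points carry unique tiles and the correct parities. K\H{o}nig's Lemma leads from triangles to the plane, and Berger's theorem~\cite{Ber66} finishes the argument.

All these steps can be dropped if each tile is determined by its west and south colours. No choice between tiles then has to be made, so the colours can be \emph{derived}. We name each cell by a string of nested implications and consider the formulas that provably hold at the end of that string. Moving up adds an implication at the inner end of the string. Moving right inserts one in the middle, which is what the prefixing and suffixing axioms allow. In this way we attach to each deterministic tile set $\W$ a formula $\psi_\W$ such that
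\begin{enumerate}[label=(\roman*)]
\item if $\TWJ\nvdash\psi_\W$, then $\W$ tiles the quadrant with a prescribed border colour;
\item if $\W$ tiles the quadrant in this way, then $\psi_\W$ fails in $\Fin$.
\end{enumerate}
Undecidability of this tiling problem takes only a direct simulation of a Turing machine, which we include.

Several ingredients are borrowed. From~\cite{Knu26} we take the plan of proving (i) and (ii), the use of prefixing and suffixing to interchange horizontal and vertical steps, and the placing of the horizontal rule inside the formula for a horizontal step. We also take from there the countermodel that counts even and odd elements, with parities to detect idle steps. Recovering a successor operator from a reflexive relation by a periodic colouring is familiar in modal logic; see~\cite{GKWZ05,HS11}. Putting hypotheses and identities into the antecedent of a formula is an old device in relevant logic; compare~\cite{MR73,Urq84}. Simulating machines by tiles goes back to Wang~\cite{Wan63}, and a deterministic problem close to ours, with the same shifting of the tape, appears in~\cite{BFKR21}. What we add is the syntactic proof of (i) and the formulas that make it possible.

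After the preliminaries in \S\ref{sec:pre}, we prove two lemmas on nested implications in \S\ref{sec:boxes}. The formulas $\psi_\W$ are introduced in \S\ref{sec:formulas}, (i) and (ii) are established in \S\ref{sec:lemmas}, and the theorem follows in \S\ref{sec:results}.

\section{Preliminaries}\label{sec:pre}

\subsection{Syntax}
The language $\mathcal{L}$ is built from denumerably many propositional letters with $\land$, $\lor$ and $\to$, of which $\to$ binds most weakly. The logic $\TWJ$ has modus ponens and adjunction (from $\varphi$ and $\psi$ infer $\varphi\land\psi$) as its rules, and these axiom schemes:
\begin{enumerate}[label=(A\arabic*)]
\item $\varphi\to\varphi$
\item $\varphi\land\psi\to\varphi$,\quad $\varphi\land\psi\to\psi$,\quad $\varphi\to\varphi\lor\psi$,\quad $\psi\to\varphi\lor\psi$
\item $(\varphi\to\psi)\land(\varphi\to\chi)\to(\varphi\to\psi\land\chi)$
\item $(\varphi\to\chi)\land(\psi\to\chi)\to(\varphi\lor\psi\to\chi)$
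\item $\varphi\land(\psi\lor\chi)\to(\varphi\land\psi)\lor(\varphi\land\chi)$
\item $(\varphi\to\psi)\land(\psi\to\chi)\to(\varphi\to\chi)$ \hfill (hypothetical syllogism)
\item $(\varphi\to\psi)\to[(\chi\to\varphi)\to(\chi\to\psi)]$ \hfill (prefixing)
\item $(\varphi\to\psi)\to[(\psi\to\chi)\to(\varphi\to\chi)]$ \hfill (suffixing)
\end{enumerate}
Write $\varphi\le\psi$ for $\TWJ\vdash\varphi\to\psi$. By modus ponens with (A7) and (A8), implication is monotone in its consequent and antitone in its antecedent, and $\le$ is transitive. By (A1)--(A5) and the two rules, $\le$ is a preorder in which $\land$ and $\lor$ are the meet and join of a distributive lattice. We use these facts without comment.

\subsection{Semantics}
Only one frame is needed. A \emph{valuation} on $\Fin$ specifies, for each letter $p$, which finite sets $Z\subseteq\N$ satisfy $p$. Satisfaction $\Vdash$ is classical for $\land$ and $\lor$, and
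\[
Z\Vdash\varphi\to\psi\quad\text{iff}\quad Z\cup U\Vdash\psi\text{ for every finite $U\subseteq\N$ with }U\Vdash\varphi.
\]
In particular, $\varnothing\Vdash\varphi\to\psi$ iff every set satisfying $\varphi$ satisfies $\psi$. The set $\mathrm{Log}\Fin$ consists of the formulas that $\varnothing$ satisfies under every valuation. Allowing arbitrary join-semilattices with a least element gives the logic $\mathsf{S}$.

\subsection{The tiling problem}
\begin{Definition}
A \emph{tile} is a quadruple $t=(t_W,t_E,t_N,t_S)$ of natural numbers, its west, east, north and south \emph{colours}. A finite set $\W$ of tiles is \emph{deterministic} if no two of its tiles have the same pair $(t_W,t_S)$, and none has $0$ as its east or north colour. A \emph{corner tiling} by $\W$ is a map $\tau:\N^2\to\W$ such that, for all $m,n$,
\begin{gather*}
\tau_W(0,n)=\tau_S(m,0)=0,\\
\tau_E(m,n)=\tau_W(m+1,n),\qquad \tau_N(m,n)=\tau_S(m,n+1).
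\end{gather*}
Here $\tau_W(m,n)$ is the west colour of $\tau(m,n)$, and so on.
\end{Definition}

\begin{Proposition}\label{pr:tiling}
It is undecidable whether a deterministic tile set admits a corner tiling.
\end{Proposition}

\begin{proof}
Let a deterministic Turing machine $M$ start at cell $0$ of a blank two-way infinite tape. Let $u_m(k)$ be the content of cell $k$ at time $m$, with the state attached if the cell is being scanned. These contents lie in a finite alphabet $\Sigma$ with blank $\flat$. From $M$ we can compute a map $g:\Sigma^3\to\Sigma$ such that
\[
u_{m+1}(k)=g\big(u_m(k-1),u_m(k),u_m(k+1)\big)
\]
as long as $M$ runs. Code the elements of $\Sigma$ and $\Sigma^2$ as distinct positive colours, and take the following tiles, written as $(t_W,t_S)\mapsto(t_E,t_N)$:
\begin{align*}
(0,0)&\mapsto(u_0(0),\flat\flat), & (r,0)&\mapsto(g(\flat,\flat,r),\flat r),\\
(0,\flat\flat)&\mapsto(\flat,\flat\flat), & (r,pq)&\mapsto(g(p,q,r),qr).
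\end{align*}
Here $p,q,r\in\Sigma$, and $r$ does not carry a halting state. This set is deterministic.

Column $0$ can be filled in exactly one way, with east colours $u_0(0),u_0(1),\dots$. Suppose that column $m$ has east colour $u_m(n-m)$ in each row $n$. At time $m$, the cells to the left of $-m$ are blank and unscanned. So if $M$ is then in a halting state, one of these east colours is the west colour of no tile, and column $m+1$ cannot be filled. Otherwise it can be filled in exactly one way. The south colours record the two preceding west colours, so the east colour in row $n$ is
\[
g\big(u_m(n-m-2),u_m(n-m-1),u_m(n-m)\big)=u_{m+1}(n-(m+1)).
\]
Hence a corner tiling exists iff $M$ never halts.
\end{proof}

\section{Boxes and paths in $\TWJ$}\label{sec:boxes}

A \emph{box} is an operation on formulas of the form $B\varphi=(\chi\to\pi\lor\varphi)$, for fixed $\chi$ and $\pi$. We call $\pi$ its \emph{guard}. A \emph{path} is a finite string $P=B_1\cdots B_k$ of boxes, acting by $P\varphi=B_1(\cdots(B_k\varphi)\cdots)$. The empty path $\varepsilon$ acts as the identity.

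\begin{Lemma}\label{lm:path}
Let $P$ be a path.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ is monotone, and $P\varphi\land P\psi\le P(\varphi\land\psi)$.
\item Suppose that $\theta\le\varphi\to\psi$, and that $\theta\le\pi\to\pi$ for every guard $\pi$ of $P$. Then $\theta\le P\varphi\to P\psi$. If $P\neq\varepsilon$, then also $P\varphi\le\theta\to P\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) It suffices to treat a single box $B$. It is monotone, and by (A3) and distributivity,
\[
B\varphi\land B\psi\ \le\ \chi\to(\pi\lor\varphi)\land(\pi\lor\psi)\ \le\ B(\varphi\land\psi).
\]

(b) We use induction on $P$, the case $P=\varepsilon$ being trivial. Let $P=BQ$, with $B$ given by $\chi$ and $\pi$. Put $\varphi'=\pi\lor Q\varphi$ and $\psi'=\pi\lor Q\psi$, so that $P\varphi=(\chi\to\varphi')$ and $P\psi=(\chi\to\psi')$. By the induction hypothesis and (A4),
\[
\theta\ \le\ (\pi\to\pi)\land(Q\varphi\to Q\psi)\ \le\ (\pi\to\psi')\land(Q\varphi\to\psi')\ \le\ \varphi'\to\psi'.
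\]
Prefixing and suffixing now give, respectively,
\[
\theta\ \le\ \varphi'\to\psi'\ \le\ P\varphi\to P\psi
\qquad\text{and}\qquad
P\varphi\ \le\ (\varphi'\to\psi')\to P\psi\ \le\ \theta\to P\psi.\qedhere
\]
\end{proof}

Given formulas $\gamma$ and $\sigma$, to be thought of as a list of rules and a starting point, put
\[
F(P):=\{\varphi\in\mathcal{L}\mid\gamma\le\sigma\to P\varphi\}.
\]
By definition, for any paths $P$ and $Q$,
\begin{equation}\label{eq:shift}
Q\varphi\in F(P)\quad\text{iff}\quad\varphi\in F(PQ).
\end{equation}

\begin{Lemma}\label{lm:closure}
Suppose that $\gamma\le\pi\to\pi$ for every guard $\pi$ of $P$. Then $F(P)$ is closed under conjunction. Moreover, if $\varphi\in F(P)$, and either $\varphi\le\psi$ or $\varphi\to\psi$ is a conjunct of $\gamma$, then $\psi\in F(P)$.
\end{Lemma}

\begin{proof}
Closure under conjunction and under $\le$ follows from Lemma~\ref{lm:path}(a) and (A3). If $\varphi\in F(P)$ and $\varphi\to\psi$ is a conjunct of $\gamma$, then Lemma~\ref{lm:path}(b) with $\theta=\gamma$ and hypothetical syllogism give
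\[
\gamma\ \le\ (\sigma\to P\varphi)\land(P\varphi\to P\psi)\ \le\ \sigma\to P\psi.\qedhere
\]
\end{proof}

\begin{Remark}
Apart from the facts about $\le$ noted in \S\ref{sec:pre}, each of (A6)--(A8) has now been used once, and none will be used again. Prefixing carries a rule to the end of a path, hypothetical syllogism applies it there, and suffixing inserts a new step in front of a path.
\end{Remark}

\section{The tiling formulas}\label{sec:formulas}

\begin{Definition}
Let $\W$ be a deterministic tile set, and let $C$ consist of $0$ and the colours occurring in $\W$. Take distinct letters $\x$, $\y$, $\f$, $\h_i$, $\vv_j$, $\w^c_i$, $\s^c_{i,j}$, for $c\in C$ and $i,j\in\{0,1\}$. \emph{Subscripts of these letters, and of the boxes $X_i,Y_j$ below, are always read modulo $2$.} Put
\begin{gather*}
\x':=\x\land(\vv_0\to\vv_0)\land(\vv_1\to\vv_1)\land\bigwedge_{t\in\W,\ i,j}\big(\w^{t_W}_i\land\s^{t_S}_{i,j}\to\w^{t_E}_{i+1}\big),\\
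X_i\varphi:=\x'\to\h_i\lor\varphi,\qquad Y_j\varphi:=\y\to\vv_j\lor\varphi,\qquad \sigma:=\w^0_0\land\s^0_{0,0}.
\end{gather*}
Let $\gamma$ be the conjunction of the following implications, for all $i,j$:
\begin{enumerate}[label=(G\arabic*),itemsep=3pt]
\item $\sigma\to\sigma$,\quad $\h_i\to\h_i$,\quad $\vv_j\to\vv_j$;
\item $\w^0_0\to Y_j\w^0_0$,\quad $\s^0_{i,0}\to X_{i+1}\s^0_{i+1,0}$,\quad $\s^0_{i,0}\to Y_0\s^0_{i,0}$;
\item $\w^{t_W}_i\land\s^{t_S}_{i,j}\to Y_{j+1}\s^{t_N}_{i,j+1}$,\quad for $t\in\W$;
\item $\w^a_i\land\s^b_{i,j}\to\f$,\quad for $a,b\in C$ such that no $t\in\W$ has $(t_W,t_S)=(a,b)$;
\item $X_i\f\to\f$,\quad $Y_j\f\to\f$.
\end{enumerate}
The \emph{tiling formula} of $\W$ is
\[
\psi_\W:=\gamma\to(\sigma\to\f).
\]
\end{Definition}

The intended reading is as follows. The box $X_i$ leads to a column of parity $i$, by staying put or by moving one step right, and $Y_j$ does the same for rows. So $X_1\cdots X_mY_0\cdots Y_n$ leads from the origin to $(m,n)$. The idle step $Y_0$ serves only to make the string of $Y$'s nonempty.

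The letter $\s^c_{i,j}$ says that the present cell has parities $(i,j)$ and south colour $c$. The letter $\w^c_i$ says that the cell to which $X_i$ leads has west colour $c$. It is thus true on \emph{both} sides of the edge it describes, so the horizontal rule in $\x'$ is sound whether or not a step is idle. Finally, (G2) colours the border, (G3) is the vertical rule, (G4) yields the falsum $\f$ at a cell where no tile fits, and (G5) carries $\f$ back to the origin.

\section{The tiling lemmas}\label{sec:lemmas}

Fix a deterministic tile set $\W$, with $\gamma$ and $\sigma$ as just defined.

\subsection{The first tiling lemma}

\begin{Lemma}\label{lm:first}
If $\TWJ\nvdash\psi_\W$, then $\W$ admits a corner tiling.
\end{Lemma}

\begin{proof}
We consider only paths made of the boxes $X_i$ and $Y_j$. By (G1), Lemma~\ref{lm:closure} applies to all of them. We use it and~\eqref{eq:shift} throughout.

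The assumption says that $\f\notin F(\varepsilon)$. By (G5), $\f\in F(PB)$ implies $\f\in F(P)$ for each of our boxes $B$. Hence \emph{no $F(P)$ contains $\f$}.

Write $F_{m,n}:=F(X_1\cdots X_mY_0\cdots Y_n)$, with no $X$'s if $m=0$. By (G1) we have $\sigma\in F(\varepsilon)$, so $\w^0_0,\s^0_{0,0}\in F(\varepsilon)$. Repeated use of the first two implications in (G2) gives $\w^0_0\in F(Y_0\cdots Y_n)$ and $\s^0_{m,0}\in F(X_1\cdots X_m)$. With the third, we obtain for all $m,n$:
\begin{equation}\label{eq:border}
\w^0_0\in F_{0,n}\qquad\text{and}\qquad\s^0_{m,0}\in F_{m,0}.
\end{equation}

\smallskip\noindent\emph{Claim.} If $\w^a_m,\s^b_{m,n}\in F_{m,n}$, then some $t\in\W$ has $(t_W,t_S)=(a,b)$, and
\[
\s^{t_N}_{m,n+1}\in F_{m,n+1},\qquad \w^{t_E}_{m+1}\in F_{m+1,n}.
\]

Indeed, $\varphi:=\w^a_m\land\s^b_{m,n}$ belongs to $F_{m,n}$ and $\f$ does not, so $t$ exists by (G4). By (G3), $Y_{n+1}\s^{t_N}_{m,n+1}\in F_{m,n}$, which is the first membership. For the second, let $\psi:=\w^{t_E}_{m+1}$ and $Q:=Y_0\cdots Y_n$. The formulas $\varphi\to\psi$, $\vv_0\to\vv_0$ and $\vv_1\to\vv_1$ are conjuncts of $\x'$. So Lemma~\ref{lm:path}(b) with $\theta=\x'$ gives
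\[
Q\varphi\ \le\ \x'\to Q\psi\ \le\ X_{m+1}Q\psi.
\]
As $Q\varphi$ belongs to $F(X_1\cdots X_m)$, so does $X_{m+1}Q\psi$. That is, $\psi\in F_{m+1,n}$, and the Claim is proved.

\smallskip
Now define $\tau(m,n)$ by recursion on $m+n$. Let $a=\tau_E(m-1,n)$, or $a=0$ if $m=0$. Let $b=\tau_N(m,n-1)$, or $b=0$ if $n=0$. Each of $\w^a_m$ and $\s^b_{m,n}$ lies in $F_{m,n}$, either by~\eqref{eq:border} or by the Claim at the neighbouring cell. Let $\tau(m,n)$ be the tile that the Claim provides. By construction, $\tau$ is a corner tiling.
\end{proof}

\subsection{The second tiling lemma}

\begin{Lemma}\label{lm:second}
If $\W$ admits a corner tiling, then $\psi_\W\notin\mathrm{Log}\Fin$.
\end{Lemma}

\begin{proof}
Let $\tau$ be a corner tiling. Say that a finite set has \emph{position} $(m,n)$ if it has $m$ even and $n$ odd elements. Congruences are modulo $2$, and $m[i]$ denotes the member of $\{m,m+1\}$ congruent to $i$. Let a set with position $(m,n)$ satisfy
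\begin{align*}
\x&\ \text{ iff }\ m\le1\text{ and }n=0, & \y&\ \text{ iff }\ m=0\text{ and }n\le1,\\
\h_i&\ \text{ iff }\ m\not\equiv i, & \vv_j&\ \text{ iff }\ n\not\equiv j,\\
\w^c_i&\ \text{ iff }\ \tau_W(m[i],n)=c, & \s^c_{i,j}&\ \text{ iff }\ m\equiv i,\ n\equiv j\text{ and }\tau_S(m,n)=c,
\end{align*}
and let no set satisfy $\f$. A formula \emph{holds at} $(m,n)$ if every set with that position satisfies it.

If $Z$ has position $(m,n)$, then the sets $Z\cup U$ with $U\Vdash\x$ have exactly the positions $(m,n)$ and $(m+1,n)$. Both occur, since $U$ may be empty or consist of an even number outside $Z$. For $\y$, the positions are likewise $(m,n)$ and $(m,n+1)$. Note also that
\begin{equation}\label{eq:cell}
Z\Vdash\w^a_i\land\s^b_{i,j}\quad\text{iff}\quad m\equiv i,\ n\equiv j,\ \tau_W(m,n)=a\text{ and }\tau_S(m,n)=b.
\end{equation}
When $(a,b)=(t_W,t_S)$ for some $t\in\W$, this forces $\tau(m,n)=t$, by determinism.

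We first check that every $U\Vdash\x$ satisfies $\x'$. Union with $U$ adds no odd element, so $U\Vdash\vv_j\to\vv_j$. Suppose that $Z\Vdash\w^{t_W}_i\land\s^{t_S}_{i,j}$. By~\eqref{eq:cell}, $\tau_W(m+1,n)=t_E$ and $m[i+1]=(m+1)[i+1]=m+1$. So $\w^{t_E}_{i+1}$ holds at both $(m,n)$ and $(m+1,n)$, and $U\cup Z$ satisfies it, as required.

Thus $\x'$ and $\x$ are satisfied by the same sets. It follows that, for every letter $p$,
\begin{equation}\label{eq:move}
\begin{aligned}
Z\Vdash X_ip&\quad\text{iff}\quad p\text{ holds at }(m[i],n),\\
Z\Vdash Y_jp&\quad\text{iff}\quad p\text{ holds at }(m,n[j]).
\end{aligned}
\end{equation}

Next we show that $\varnothing\Vdash\gamma$, that is, that in each of (G1)--(G5) every set satisfying the antecedent satisfies the consequent. For (G1) this is trivial. The antecedents in (G4) and (G5) are never satisfied, by~\eqref{eq:cell} and~\eqref{eq:move} respectively. If $Z$ satisfies the antecedent of (G3), then $m\equiv i$, $n[j+1]=n+1$ and $\tau_S(m,n+1)=t_N$, so $Z$ satisfies the consequent by~\eqref{eq:move}. Finally, $0$ is never an east or north colour. So $\w^0_0$ holds exactly where $m=0$, and $\s^0_{i,0}$ holds exactly where $m\equiv i$ and $n=0$. With~\eqref{eq:move}, this gives (G2).

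The empty set has position $(0,0)$, so it satisfies $\sigma$ as well as $\gamma$, but not $\f$. Hence $\varnothing\nVdash\sigma\to\f$, and $\varnothing\nVdash\psi_\W$.
\end{proof}

\section{Results}\label{sec:results}

\begin{Theorem}[Knudstorp~\cite{Knu26}]\label{th:main}
Every set $\mathsf{L}\subseteq\mathcal{L}$ with
\[
\TWJ\subseteq\mathsf{L}\subseteq\mathrm{Log}\Fin
\]
is undecidable.
\end{Theorem}

\begin{proof}
Let $\W$ be deterministic. If $\W$ admits no corner tiling, then $\psi_\W\in\TWJ\subseteq\mathsf{L}$ by Lemma~\ref{lm:first}. If it admits one, then $\psi_\W\notin\mathsf{L}$ by Lemma~\ref{lm:second}. Since $\psi_\W$ is computable from $\W$, a decision procedure for $\mathsf{L}$ would contradict Proposition~\ref{pr:tiling}.
\end{proof}

The positive fragments $\mathsf{T}^+$, $\mathsf{E}^+$ and $\mathsf{R}^+$ extend $\TWJ$ and are sound for semilattices, so they lie in this interval, as does $\mathsf{S}$. We recover the results of~\cite{Urq84} for these three logics and of~\cite{Knu24} for $\mathsf{S}$.

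\begin{Corollary}
The logics $\mathsf{T}^+$, $\mathsf{E}^+$, $\mathsf{R}^+$ and $\mathsf{S}$ are undecidable.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{Ber66} R.~Berger, \emph{The undecidability of the domino problem}, Memoirs of the American Mathematical Society, no.~66, 1966.

\bibitem{BFKR21} M.~Bodirsky, T.~Feller, S.~Kn\"auer and S.~Rudolph, \emph{On logics and homomorphism closure}, Proceedings of LICS 2021; arXiv:2104.11955.

\bibitem{GKWZ05} D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev, \emph{Products of `transitive' modal logics}, Journal of Symbolic Logic 70 (2005), 993--1021.

\bibitem{GJKR26} N.~Galatos, P.~Jipsen, S.~B.~Knudstorp and R.~Ramanayake, \emph{The logic of bunched implications is undecidable}, Proceedings of LICS 2026; arXiv:2603.01595.

\bibitem{HS11} E.~Hemaspaandra and H.~Schnoor, \emph{A simplest undecidable modal logic}, 2011, arXiv:1105.0845.

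\bibitem{Knu24} S.~B.~Knudstorp, \emph{Relevant S is undecidable}, Proceedings of LICS 2024, article 51.

\bibitem{Knu25} S.~B.~Knudstorp, \emph{Diamonds and dominoes: impossibility results for associative modal logics}, 2025, arXiv:2506.16366.

\bibitem{Knu26} S.~B.~Knudstorp, \emph{Undecidability in relevant logic}, 2026, arXiv:2605.29880.

\bibitem{MR73} R.~K.~Meyer and R.~Routley, \emph{An undecidable relevant logic}, Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik 19 (1973), 389--397.

\bibitem{Urq72} A.~Urquhart, \emph{Semantics for relevant logics}, Journal of Symbolic Logic 37 (1972), 159--169.

\bibitem{Urq84} A.~Urquhart, \emph{The undecidability of entailment and relevant implication}, Journal of Symbolic Logic 49 (1984), 1059--1073.

\bibitem{Urq16} A.~Urquhart, \emph{Relevance logic: problems open and closed}, Australasian Journal of Logic 13 (2016).

\bibitem{Wan63} H.~Wang, \emph{Dominoes and the AEA case of the decision problem}, Proceedings of the Symposium on Mathematical Theory of Automata, Polytechnic Press, 1963, 23--55.

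\end{thebibliography}

\end{document}
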